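\documentclass[11pt, leqno]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\chfn}{\mathbf{1}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mfR}{\mathfrak{R}}
\newcommand{\mfW}{\mathfrak{W}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{A Short Proof of the Growth and Decay Rates\\ for Two-Dimensional Symmetric Plasmas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the large time estimates of Ben-Artzi, Morisse, and Pankavich for radially-symmetric solutions of the classical (VP) and relativistic (RVP) Vlasov-Poisson systems in the plane. One argument covers both systems, and it uses neither the conservation of total energy nor the evolution of the potential. The growth rates come from the work done on a single particle and from the average radial force. The decay of the charge density comes from comparing two outgoing particles at equal radii instead of equal times. This comparison also improves the known upper bound $t^{-1}$ on the density to $t^{-2}$ for (VP) and to $t^{-2}\ln^3(t)$ for (RVP).
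\end{abstract}

\tableofcontents

\section{Introduction}

A planar, collisionless plasma with one species of charge is described by a distribution function $f(t,x,v) \geq 0$, where $t \geq 0$ and $x,v \in \R^2$. It evolves according to the Vlasov-Poisson system
\begin{equation}
\tag{VP}\label{VP}
\partial_t f + v \cdot \nabla_x f + E \cdot \nabla_v f = 0
\end{equation}
or the relativistic Vlasov-Poisson system
\begin{equation}
\tag{RVP}\label{RVP}
\partial_t f + \frac{v}{\sqrt{1+|v|^2}} \cdot \nabla_x f + E \cdot \nabla_v f = 0.
\end{equation}
In both, the charge density, potential, and field are\footnote{The factor $1/2\pi$ agrees with the radial formulas of \cite{BMP}. Omitting it amounts to multiplying $f$ by a constant.}
$$\rho(t,x) = \int f(t,x,v)\,dv, \qquad \mcU(t,x) = -\frac{1}{2\pi}\int \ln|x-y|\,\rho(t,y)\,dy, \qquad E = -\nabla_x \mcU.$$
We take nonnegative initial data $f_0 \in C_c^1(\R^4)$ that are radially symmetric, that is, unchanged when $x$ and $v$ are rotated together.

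The global existence theory is due to \cite{UO, Wollman} for \eqref{VP} and to \cite{Rammaha} for \eqref{RVP}. By a solution we mean a global classical one. We use only its basic properties (see \cite{Glassey}): it stays radially symmetric, and it is constant along the characteristic flow, which is continuous and preserves Lebesgue measure. As for large times, symmetric plasmas in three dimensions were studied by Horst \cite{Horst} and Pankavich \cite{SP}. In the plane, Dolbeault \cite{Dolbeault} and Dolbeault and Rein \cite{DR} used Lyapunov functionals to obtain dispersion estimates for \eqref{VP}, including a lower bound on the size of the support. The rates that concern us here were found by Ben-Artzi, Morisse, and Pankavich \cite{BMP}, and our purpose is to simplify their proof.

Following \cite{BMP}, we set
$$r = |x|, \qquad w = \frac{x\cdot v}{r}, \qquad \ell = |x \wedge v|^2,$$
so that $|v|^2 = w^2 + \ell r^{-2}$. Let $m(t,r) = \int_{|y| \leq r} \rho(t,y)\,dy$ be the enclosed mass and $\mcM$ the conserved total mass. By symmetry,
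\begin{equation}
\label{field}
E(t,x) = \frac{m(t,r)}{2\pi r}\,\frac{x}{r}, \qquad -\mcU(t,x) = \frac{1}{2\pi}\int \ln\big(\max\{r,|y|\}\big)\,\rho(t,y)\,dy.
\end{equation}
To handle the two systems together, we write the kinetic energy as $e(v)$ and the velocity as $\nabla e(v) = v/\gamma(v)$, where
$$e = \tfrac12 |v|^2, \quad \gamma = 1 \quad \text{for \eqref{VP}}, \qquad\qquad e = \gamma = \sqrt{1+|v|^2} \quad \text{for \eqref{RVP}}.$$
A \emph{particle} is a characteristic $(\mcX(t),\mcV(t))$ that starts in $\supp f_0$. We denote the values of $r, w, e, \gamma$ along it by $\mcR(t), \mcW(t), \mcE(t), \Gamma(t)$. Then $\ell$ is constant, and
\begin{equation}
\label{char}
\dot\mcR = \frac{\mcW}{\Gamma}, \qquad \dot\mcW = \frac{\ell}{\Gamma\mcR^3} + \frac{m(t,\mcR)}{2\pi\mcR}, \qquad \dot\mcE = \frac{m(t,\mcR)}{2\pi}\,\frac{\dot\mcR}{\mcR}.
\end{equation}
The standard formulas \eqref{field} and \eqref{char} are verified in the appendix.

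Let $S(t)$ be the set of values taken by $(r,w,\ell)$ where $f(t) > 0$, and let
$$\mfR(t) = \sup \mcR(t), \qquad \mfW(t) = \sup |\mcW(t)|,$$
with suprema over all particles. We write $A(t) \lesssim B(t)$ if $A(t) \leq CB(t)$ for all large $t$, and $A(t) \sim B(t)$ if also $B(t) \lesssim A(t)$. As in \cite{BMP}, the angular momentum is assumed to stay away from zero:
\begin{equation}
\tag{A}\label{A}
\inf\{\ell : (r,w,\ell) \in S(0)\} > 0.
\end{equation}
In particular, no particle reaches the origin.

\begin{remark}
By \eqref{field}, $\mcU = -\frac{\mcM}{2\pi}\ln(r)$ for $r \geq \mfR(t)$, so the potential is never bounded on all of $\R^2$. The quantity $\|\mcU(t)\|_\infty$ in \cite{BMP} must therefore be read as a supremum over the plasma, which is where it is estimated there. We take it over the disk $|x| \leq \mfR(t)$. Our upper and lower bounds hold at every point of this disk, so one may equally use the support of $\rho(t)$.
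\end{remark}

The following are Theorems 1 and 2 of \cite{BMP}.

\begin{theorem}
\label{T1}
Suppose that $f_0 \in C^1_c(\R^4)$ is nontrivial, radially symmetric, and satisfies \eqref{A}, and let $2 < p \leq \infty$. Then the solution of \eqref{VP} obeys
$$\begin{gathered}
\mfW(t) \sim \sqrt{\ln(t)}, \qquad \mfR(t) \sim t\sqrt{\ln(t)}, \qquad \|\mcU(t)\|_\infty \sim \ln(t),\\
\big(t\sqrt{\ln(t)}\big)^{-1+\frac2p} \lesssim \|E(t)\|_p \lesssim t^{-1+\frac2p}, \qquad \big(t^2\ln(t)\big)^{-1} \lesssim \|\rho(t)\|_\infty \lesssim t^{-1},
\end{gathered}$$
and every particle obeys
$$0 \lesssim \mcW(t) \lesssim \sqrt{\ln(t)}, \qquad t \lesssim \mcR(t) \lesssim t\sqrt{\ln(t)}.$$
\end{theorem}

\begin{theorem}
\label{T2}
Under the same hypotheses, the solution of \eqref{RVP} obeys
$$\begin{gathered}
\mfW(t) \sim \ln(t), \qquad \mfR(t) \sim t, \qquad \|\mcU(t)\|_\infty \sim \ln(t),\\
\|E(t)\|_p \sim t^{-1+\frac2p}, \qquad t^{-2} \lesssim \|\rho(t)\|_\infty \lesssim t^{-1},
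\end{gathered}$$
and every particle obeys
$$0 \lesssim \mcW(t) \lesssim \ln(t), \qquad \mcR(t) \sim t.$$
\end{theorem}

With one more integration, the method brings the upper bounds on the density to within logarithmic factors of the lower bounds. To our knowledge this is new. It plays no part in the proofs of Theorems \ref{T1} and \ref{T2}.

\begin{theorem}
\label{T3}
Under the same hypotheses, $\|\rho(t)\|_\infty \lesssim t^{-2}$ for \eqref{VP} and $\|\rho(t)\|_\infty \lesssim t^{-2}\ln^3(t)$ for \eqref{RVP}.
\end{theorem}

The proof in \cite{BMP} begins with a convexity analysis of $\mcR^2$, carried out for each system and each sign of $w$. It then derives preliminary growth rates and the size of the potential, and sharpens the rates by means of a formula for $\partial_t\mcU$, conservation of energy, and the virial identity. We keep one of its ingredients, which also appears in \cite{SP}: after a fixed time all particles move outward. From there, three observations suffice.
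\begin{enumerate}
\item The last equation of \eqref{char} gives $\mcE \leq C + C\ln(\mcR)$, and hence the sharp upper growth rates.
\item The average of $m(t,\mcR(t))$ over the particles is exactly $\mcM/2$. The mean radial force is thus at least a multiple of $1/\mfR(t)$, and the upper rates imply the lower ones.
\item The mass inside a fixed circle can only decrease. Of two particles crossing that circle, the later one therefore feels the weaker field. This limits the spread of momenta at a point, and so bounds the density.
\end{enumerate}
The identity in the second observation is the radial form of the classical relation $\int x\cdot E\,\rho\,dx = \mcM^2/4\pi$. For the third we use the radius as the independent variable, with arrival time and energy as unknowns, a device familiar from beam dynamics. Bounding $\rho$ through the width of the momentum support is the strategy of \cite{Horst, SP, BMP}, and a related sign argument along backward characteristics is used in one space dimension in \cite{GPS}. The third observation also replaces a step in the relativistic density estimate of \cite{BMP} that does not hold uniformly in time; see Remark \ref{gap}.

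Section \ref{estimates1} shows that the particles are eventually outgoing and bounds the field and potential. The growth rates are obtained in Section \ref{estimates2} and the density bounds in Section \ref{density}, and Section \ref{thmproof} assembles the theorems. All lemmas assume the hypotheses of Theorem \ref{T1} and apply to both systems. The constants $c, C > 0$, and the meaning of ``large $t$'', may depend on $f_0$ and $p$, but never on the particle.

\section{Outgoing Characteristics, the Field, and the Potential}
\label{estimates1}

\subsection{Outward Motion of Characteristics}

The first half of the following proof is the turn-around argument of \cite{SP, BMP}.

\begin{lemma}
\label{Lout}
There are $T, c_0 > 0$ such that every particle satisfies
$$\dot\mcR(t) \geq c_0 \qquad \text{and} \qquad \mcR(t) \geq c_0 t \qquad \text{for } t \geq T.$$
Moreover, $t \mapsto m(t,r)$ is nonincreasing on $[T,\infty)$ for each $r > 0$.
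\end{lemma}

\begin{proof}
By \eqref{char}, $\mcW$ is increasing. Suppose $\mcW(t) \leq 0$. Then $\mcW \leq 0$ on $[0,t]$, so $\mcR$, $\mcE$, and hence $\Gamma$ are nonincreasing there. By \eqref{A} and the compact support of $f_0$,
$$\dot\mcW \geq \frac{\ell}{\Gamma(0)\mcR(0)^3} \geq c \qquad \text{on } [0,t],$$
which forces $ct \leq \mfW(0)$. Fixing $T > \mfW(0)/c$, we thus have $\mcW(T) > 0$ for every particle.

Now $\dot\mcR(T)$ and $\mcR(T)/T$ are positive, continuous functions on the compact set $\supp f_0$, so they have a common lower bound $c_0 > 0$. After time $T$, both $\mcW$ and $\mcR$ are positive and increasing. The same is then true of $\dot\mcR$, which equals $\mcW$ or $\mcW/\sqrt{1+\mcW^2+\ell\mcR^{-2}}$, and the two inequalities follow. The last claim holds because $m(t,r) = \iint f_0\,\chfn_{\{\mcR(t) \leq r\}}\,dv\,dx$.
\end{proof}

\subsection{Bounds on the Field and Potential}

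For $t \geq T$, all of the charge therefore lies in the annulus $c_0t \leq |x| \leq \mfR(t)$. Nothing more is needed to estimate $E$ and $\mcU$.

\begin{lemma}
\label{Lfield}
For $t \geq T$ and $2 < p \leq \infty$,
$$c\,\mfR(t)^{-1+\frac2p} \leq \|E(t)\|_p \leq Ct^{-1+\frac2p},$$
and for $|x| \leq \mfR(t)$,
$$\frac{\mcM}{2\pi}\ln(c_0t) \leq -\mcU(t,x) \leq \frac{\mcM}{2\pi}\ln(\mfR(t)).$$
\end{lemma}

\begin{proof}
The first formula in \eqref{field} gives
$$\frac{\mcM}{2\pi r}\,\chfn_{\{r \geq \mfR(t)\}} \leq |E(t,x)| \leq \frac{\mcM}{2\pi r}\,\chfn_{\{r \geq c_0t\}},$$
and the $L^p(\R^2)$ norm of $r^{-1}\chfn_{\{r \geq a\}}$ is a constant multiple of $a^{-1+2/p}$. In the second formula, $\max\{r,|y|\}$ lies between $c_0t$ and $\mfR(t)$ wherever $\rho(t,y) \neq 0$.
\end{proof}

\section{Energy and Momentum Estimates}
\label{estimates2}

\subsection{Upper Bounds}

We first estimate the work done by the field on one particle.

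\begin{lemma}
\label{Lupper}
For \eqref{VP} we have $\mfW(t) \lesssim \sqrt{\ln(t)}$ and $\mfR(t) \lesssim t\sqrt{\ln(t)}$. For \eqref{RVP} we have $\mfW(t) \lesssim \ln(t)$ and $\mfR(t) \lesssim t$.
\end{lemma}

\begin{proof}
For $t \geq T$ we have $\dot\mcR > 0$ and $m \leq \mcM$, so the last equation of \eqref{char} integrates to
\begin{equation}
\label{work}
\mcE(t) \leq \mcE(T) + \frac{\mcM}{2\pi}\ln\left(\frac{\mcR(t)}{\mcR(T)}\right) \leq C + \frac{\mcM}{2\pi}\ln(\mcR(t)).
\end{equation}
The field is bounded for $t \geq T$ by Lemma \ref{Lfield}. Hence $|\mcV(t)| \lesssim t$ and $\mcR(t) \lesssim t^2$, and \eqref{work} gives $\mcE(t) \lesssim \ln(t)$. To conclude, use $|\dot\mcR| = |\mcW| \leq \sqrt{2\mcE}$ for \eqref{VP}, and use $|\mcW| \leq \mcE$ and $|\dot\mcR| \leq 1$ for \eqref{RVP}.
\end{proof}

\subsection{Lower Bounds}

Next we average the equation for $\mcW$ over all particles.

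\begin{lemma}
\label{Llower}
For \eqref{VP} we have $\mfW(t) \gtrsim \sqrt{\ln(t)}$ and $\mfR(t) \gtrsim t\sqrt{\ln(t)}$. For \eqref{RVP} we have $\mfW(t) \gtrsim \ln(t)$ and $\mfR(t) \gtrsim t$.
\end{lemma}

\begin{proof}
Since $\partial_r m = 2\pi r\rho$,
$$\iint m(t,\mcR(t))\,f_0\,dv\,dx = \int m(t,|x|)\,\rho(t,x)\,dx = \int_0^\infty m\,\partial_r m\,dr = \frac{\mcM^2}{2}.$$
By \eqref{char}, the total radial momentum $P(t) = \iint \mcW(t)f_0\,dv\,dx$ therefore satisfies
$$P'(t) \geq \frac{\mcM^2}{4\pi\,\mfR(t)}, \qquad P(t) \leq \mcM\,\mfW(t).$$
Insert the bound on $\mfR$ from Lemma \ref{Lupper} and integrate. This gives $P(t) \gtrsim \sqrt{\ln(t)}$ for \eqref{VP} and $P(t) \gtrsim \ln(t)$ for \eqref{RVP}, which proves both bounds on $\mfW$. For \eqref{VP} we have $\dot\mcR = \mcW$, and so
$$\mcM\,\mfR(t) \geq \iint \big(\mcR(t) - \mcR(t/2)\big) f_0\,dv\,dx = \int_{t/2}^t P(s)\,ds \gtrsim t\sqrt{\ln(t)}.$$
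For \eqref{RVP}, the bound on $\mfR$ is contained in Lemma \ref{Lout}.
\end{proof}

\section{Decay of the Charge Density}
\label{density}

Let $r_0 = \mfR(T)$. By Lemma \ref{Lout}, a particle reaches each radius $q \geq r_0$ at exactly one time $\tau(q) \geq T$, and $\tau$ is $C^1$. Let $h(q) = \mcE(\tau(q))$ be its kinetic energy on arrival. Then \eqref{char} becomes
\begin{equation}
\label{radial}
h'(q) = \frac{m(\tau(q),q)}{2\pi q}, \qquad \tau'(q) = \sigma(h(q),q),
\end{equation}
where $\sigma$ is the reciprocal of the radial velocity:
$$\sigma(h,q) = \frac{1}{\sqrt{2h - \ell q^{-2}}} \quad \text{for \eqref{VP}}, \qquad \sigma(h,q) = \frac{h}{\sqrt{h^2 - 1 - \ell q^{-2}}} \quad \text{for \eqref{RVP}}.$$
In either case $\sigma$ decreases with $h$, while $m$ is nonincreasing in time. These two signs yield a comparison principle.

\begin{lemma}
\label{Lcompare}
Let $r > r_0$. If two particles with the same $\ell$ satisfy $\tau_1(r) = \tau_2(r)$ and $\delta := h_2(r) - h_1(r) > 0$, then
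$$h_2(q) - h_1(q) \geq \delta \qquad \text{for all } q \in [r_0,r].$$
\end{lemma}

\begin{proof}
Let $a \in [r_0,r)$ be minimal with $h_2 > h_1$ on $(a,r]$. On this interval $\tau_2' \leq \tau_1'$ by \eqref{radial}. As the two times agree at the right endpoint, it follows that $\tau_2 \geq \tau_1$ there. Lemma \ref{Lout} and \eqref{radial} now give $h_2' \leq h_1'$, so $h_2 - h_1 \geq \delta$ on $[a,r]$. In particular $h_2(a) > h_1(a)$, and by continuity the minimality of $a$ forces $a = r_0$.
\end{proof}

\begin{lemma}
\label{Lrho}
We have $\mfR(t)^{-2} \lesssim \|\rho(t)\|_\infty \lesssim t^{-1}$.
\end{lemma}

\begin{proof}
The lower bound follows, as in \cite{BMP}, from $\mcM \leq \pi\mfR(t)^2\|\rho(t)\|_\infty$.

For the upper bound, take $t \geq T$ with $c_0t \geq 2r_0$. We may assume $r = |x| \geq c_0t$, since otherwise $\rho(t,x) = 0$. In the coordinates $w$ and $L = x \wedge v$ we have $dv = r^{-1}dw\,dL$. Also $f \leq \|f_0\|_\infty$, and $L^2 = \ell \leq C$ on the support of $f(t)$. Hence
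\begin{equation}
\label{width}
\rho(t,x) \leq \frac{C}{r}\,\sup(w_2 - w_1),
\end{equation}
where the supremum is over all pairs $(r,w_1,\ell), (r,w_2,\ell) \in S(t)$ with $w_1 < w_2$, and is zero if there are none.

Such a pair corresponds to two particles with $\tau_1(r) = \tau_2(r) = t$. For fixed $r$ and $\ell$ the energy $e$ is convex in $w$, and its derivative at $w_1$ is $\dot\mcR_1(t) \geq c_0$. Thus $\delta = h_2(r) - h_1(r)$ satisfies
\begin{equation}
\label{gapbound}
c_0(w_2 - w_1) \leq \delta \leq h_2(r_0) \leq C,
\end{equation}
where the second inequality follows from Lemma \ref{Lcompare} and $h_1 \geq 0$, and the third from \eqref{work}. We conclude from \eqref{width} that $\rho(t,x) \leq Cr^{-1} \leq Ct^{-1}$.
\end{proof}

\begin{remark}
\label{gap}
For \eqref{RVP}, the proof of Lemma 7 in the arXiv version of \cite{BMP} passes from velocities to momenta by using a uniform positive lower bound for $\partial_w(w/\gamma) = (1+\ell r^{-2})\gamma^{-3}$ on $S(t)$. Since $\mfW(t) \to \infty$, no such bound holds uniformly in time. In \eqref{gapbound} we pass from energies to momenta instead, and this requires only $\dot\mcR \geq c_0$.
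\end{remark}

\section{Proof of Theorems}
\label{thmproof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Lemmas \ref{Lupper} and \ref{Llower} give the rates for $\mfW$ and $\mfR$, and with them the upper bounds for each particle. The lower bounds for each particle are in Lemma \ref{Lout}, as $\mcW = \Gamma\dot\mcR \geq c_0$ for $t \geq T$. Substituting the rate for $\mfR$ into Lemmas \ref{Lfield} and \ref{Lrho} gives the estimates of $E$, $\mcU$, and $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Return to the two particles in the proof of Lemma \ref{Lrho}. Let $\omega$ be the square root in the definition of $\sigma$, which is the radial momentum at energy $h$ and radius $q$. Then $-\partial_h\sigma$ equals $\omega^{-3}$ for \eqref{VP} and $(1+\ell q^{-2})\omega^{-3}$ for \eqref{RVP}. For $q \in [r_0,r]$ and $h_1(q) \leq h \leq h_2(q)$, we have $0 < \omega \leq \mcW_2(\tau_2(q)) \leq w_2$, because $\mcW_2$ is increasing. Lemma \ref{Lcompare} and \eqref{radial} thus give $\tau_1' - \tau_2' \geq \delta w_2^{-3}$ on $[r_0,r]$. Integrating and using Lemma \ref{Lout}, we find
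$$(r - r_0)\,\delta\,w_2^{-3} \leq \tau_2(r_0) - \tau_1(r_0) \leq r_0/c_0.$$
Since $r \geq 2r_0$, this shows that $\delta \leq Cw_2^3/r$.

For \eqref{RVP}, the first inequality of \eqref{gapbound} and Lemma \ref{Lupper} yield $w_2 - w_1 \lesssim \ln^3(t)/r$. The claim follows from \eqref{width} and $r \geq c_0t$.

For \eqref{VP}, we have $\delta = \frac12(w_2^2 - w_1^2) \geq \frac12 w_2(w_2 - w_1)$, so $w_2 - w_1 \leq Cw_2^2/r$. Moreover, \eqref{char} and Lemma \ref{Lout} show that $\frac{d}{dt}(t\mcW - \mcR) = t\dot\mcW \leq C$ after time $T$, whence $tw_2 \leq r + Ct \leq Cr$. Therefore $w_2 - w_1 \leq Crt^{-2}$, and \eqref{width} gives $\rho(t,x) \leq Ct^{-2}$.
\end{proof}

\appendix
\section{Verification of the Radial Formulas}

The mean of $\ln|x-y|$ over the circle $|y| = q$ is $\ln(\max\{|x|,q\})$. For $q < |x|$ this is the mean value property of harmonic functions, and the case $q > |x|$ follows because the mean is symmetric in $|x|$ and $q$. As $\rho$ is radial, we obtain the formula for $\mcU$ in \eqref{field}. Differentiating it in $r$ gives the formula for $E$.

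The characteristics solve $\dot\mcX = \mcV/\Gamma$ and $\dot\mcV = E(t,\mcX)$. Since $\dot\mcX$ is parallel to $\mcV$ and $\dot\mcV$ is parallel to $\mcX$, the quantity $\mcX \wedge \mcV$ is constant. Differentiating $\mcR = |\mcX|$, $\mcW = \mcX\cdot\mcV/\mcR$, and $\mcE = e(\mcV)$ gives
$$\dot\mcR = \frac{\mcW}{\Gamma}, \qquad \dot\mcW = \frac{|\mcV|^2 - \mcW^2}{\Gamma\mcR} + |E|, \qquad \dot\mcE = \dot\mcX\cdot E = |E|\,\dot\mcR.$$
This is \eqref{char}, because $|\mcV|^2 - \mcW^2 = \ell\mcR^{-2}$ and $|E| = m(t,\mcR)/(2\pi\mcR)$.

\begin{thebibliography}{99}

\bibitem{BMP} J. Ben-Artzi, B. Morisse, and S. Pankavich, Asymptotic growth and decay of two-dimensional symmetric plasmas, \emph{Kinet. Relat. Models} \textbf{17} (2024), 29--51. Statement numbers refer to arXiv:2202.03717.

\bibitem{Dolbeault} J. Dolbeault, Monokinetic charged particle beams: qualitative behavior of the solutions of the Cauchy problem and 2d time-periodic solutions of the Vlasov-Poisson system, \emph{Comm. Partial Differential Equations} \textbf{25} (2000), 1567--1647.

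\bibitem{DR} J. Dolbeault and G. Rein, Time-dependent rescalings and Lyapunov functionals for the Vlasov-Poisson and Euler-Poisson systems, and for related models of kinetic equations, fluid dynamics and quantum physics, \emph{Math. Models Methods Appl. Sci.} \textbf{11} (2001), 407--432.

\bibitem{Glassey} R. Glassey, \emph{The Cauchy Problem in Kinetic Theory}, SIAM, Philadelphia, 1996.

\bibitem{GPS} R. Glassey, S. Pankavich, and J. Schaeffer, On long-time behavior of monocharged and neutral plasma in one and one-half dimensions, \emph{Kinet. Relat. Models} \textbf{2} (2009), 465--488; arXiv:0912.5252.

\bibitem{Horst} E. Horst, Symmetric plasmas and their decay, \emph{Comm. Math. Phys.} \textbf{126} (1990), 613--633.

\bibitem{SP} S. Pankavich, Exact large time behavior of spherically symmetric plasmas, \emph{SIAM J. Math. Anal.} \textbf{53} (2021), 4474--4512; arXiv:2006.11447.

\bibitem{Rammaha} M. Rammaha, Global solutions of the two-dimensional relativistic Vlasov-Poisson system, \emph{Transport Theory Statist. Phys.} \textbf{16} (1987), 61--87.

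\bibitem{UO} S. Ukai and T. Okabe, On classical solutions in the large in time of two-dimensional Vlasov's equation, \emph{Osaka J. Math.} \textbf{15} (1978), 245--261.

\bibitem{Wollman} S. Wollman, Global-in-time solutions of the two-dimensional Vlasov-Poisson systems, \emph{Comm. Pure Appl. Math.} \textbf{33} (1980), 173--197.

\end{thebibliography}

\end{document}
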